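\documentclass[12pt]{article}

\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\no}{\nonumber\\}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{The Buchalla--Safir bound for arbitrary final states and with rescattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
I derive the optimal Buchalla--Safir bound on $\gamma$ for a set of final
states, which may be multi-body and need not have definite $CP$.
The assumption on the penguin phase is made only for the tree--penguin
interference summed over the set.
The resulting bound, unlike the known ones, survives any unitary rescattering
within the set.
I also obtain the optimal bound when the rescattering is absorptive.
I apply the results to the present data on $B \to \pi\pi$ and $B \to \rho\rho$.
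\end{abstract}

\section{Introduction}

The time-dependent rates of $B^0_d$ and $\bar B^0_d$ into a $CP$-even state,
such as $\pi^+\pi^-$, are proportional to
$1 \pm (C \cos \Delta m t - S \sin \Delta m t)$, where
\be
S = \frac{2\, \im \lambda}{1 + |\lambda|^2}, \qquad
C = \frac{1 - |\lambda|^2}{1 + |\lambda|^2}, \qquad
\lambda = e^{-2i\beta}\, \frac{e^{-i\gamma} + z}{e^{i\gamma} + z}.
\ee
Here $z$ is the ratio of the penguin amplitude to the tree amplitude, and
$2\beta$ is the measured mixing phase, with \cite{hflav}
\be
\beta = \left( 22.6^{+0.5}_{-0.4} \right)^\circ .
\ee
I take $0 < \gamma < \pi$ and $\cos 2\beta > 0$, and I neglect the width
difference and $CP$ violation in mixing.

Buchalla and Safir (BS) \cite{bs} discovered that $\re z > 0$ turns a
measurement of $S$ into a lower bound on $\gamma$.
Botella and Silva \cite{botella} included the information from $C$.
Lavoura \cite{lavoura} added an upper limit on $|\arg z|$.
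His result may be stated as follows: if
\be
\re z \ge L \left| \im z \right|
\label{cone}
\ee
for some $L \ge 0$, then, with $d = \sqrt{1 - S^2 - C^2}$,
\be
\cot\gamma \le \max_\pm\,
\frac{\mp d \sin 2\beta - S \cos 2\beta - L |C|}
{1 \mp d \cos 2\beta + S \sin 2\beta}.
\label{old}
\ee
Gronau, Lunghi, and Wyler \cite{glw} applied sign conditions of the same kind
to $\rho^+\rho^-$ and, one charge state at a time, to $\rho^\pm\pi^\mp$;
see also ref.~\cite{bbk}.

As far as I know, eq.~(\ref{old}) is the strongest bound of its kind.
It has two limitations.
Firstly, it concerns one state, described by one number $z$.
The most useful channel, $\rho^+\rho^-$, is really a region of four-pion phase
space, in which $z$ may vary and which has a $CP$-odd component \cite{falk}.
Secondly, eq.~(\ref{cone}) is motivated by a short-distance computation but is
imposed on the physical amplitude.
Rescattering among channels can spoil it, and then eq.~(\ref{old}) may exclude
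the true $\gamma$.

This suggests the following problem. Suppose that
\begin{itemize}
\item the rates, and some of the asymmetries, have been measured for a set of
final states,
\item those states may be multi-body, and may have any $CP$ content, and
\item eq.~(\ref{cone}) is assumed only on average over the set, or only before
the states rescatter.
\end{itemize}
Which values of $\gamma$ are allowed?

In this Letter I answer that question.
The general criterion is eq.~(\ref{criterion}), its closed form is
eq.~(\ref{main}), and its extension to absorptive rescattering is
eq.~(\ref{absorb}).
I call a bound \emph{optimal} if every $\gamma$ that it allows is realized by
amplitudes which reproduce the data and satisfy the assumption.
No flavour symmetry is used.
Sums over final states have been employed before, in the computation of
inclusive asymmetries \cite{bbd} and in bounds from time-independent rates
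\cite{sums}, but I have not found them in connection with the BS bound.

\section{The bound for a set of final states}

Take any set of final states which $CP$ maps onto itself.
The amplitudes into those states are vectors in a Hilbert space.
The scalar product $\langle u, v \rangle$, antilinear in $u$, includes the sum
over channels and polarizations and the integral over phase space.
Let $\Omega$ be the $CP$ operator on that space; it is unitary and
$\Omega^2 = 1$.
The amplitudes for $B^0_d$ and $\bar B^0_d$ are
\be
A = e^{i\gamma} T + P, \qquad
\bar A = \Omega \left( e^{-i\gamma} T + P \right),
\label{amp}
\ee
where $T$ and $P$ are vectors.
In place of eq.~(\ref{cone}) I assume only that
\be
\re \langle T, P \rangle \ge L \left| \im \langle T, P \rangle \right| .
\label{hyp}
\ee
This holds if eq.~(\ref{cone}) holds for every state, because the sector
(\ref{cone}) is a convex cone.
It is a weaker condition, since individual states may have any strong phase.

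I define $a = A$ and $b = e^{-2i\beta} \bar A$, normalized by
$\|a\|^2 + \|b\|^2 = 1$, and
\be
C = \|a\|^2 - \|b\|^2, \qquad
X = 2 \langle a, \Omega b \rangle, \qquad
\psi = 2\beta + \gamma .
\ee
The solution of eqs.~(\ref{amp}) is
\be
2 i \sin\gamma\; T = A - \Omega \bar A, \qquad
2 i \sin\gamma\; P = e^{i\gamma}\, \Omega \bar A - e^{-i\gamma} A .
\label{inverse}
\ee
Taking scalar products, and using
$2 \langle A, \Omega \bar A \rangle = e^{2i\beta} X$, one finds
\ba
4 \sin^2\!\gamma\; \|T\|^2 &=& 1 - \re\! \left( e^{2i\beta} X \right),
\label{TT} \\
4 \sin^2\!\gamma\; \langle T, P \rangle
&=& \re\! \left( e^{i\psi} X \right) - \cos\gamma + i C \sin\gamma .
\label{TP}
\ea
For one state these are the relations of refs.~\cite{botella,lavoura}.
The Gram determinant of $A$ and $\Omega \bar A$ equals
$(1 - C^2 - |X|^2)/4$, and is $4\sin^2\gamma$ times that of $T$ and $P$.
Hence
\be
4 \sin^2\!\gamma\,
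\sqrt{\|T\|^2 \|P\|^2 - \left| \langle T, P \rangle \right|^2}
= \sin\gamma\, \sqrt{1 - C^2 - |X|^2} .
\label{gram}
\ee

Let the set be divided into $CP$-invariant blocks, labelled by $k$, which are
measured separately. Write
\be
\begin{array}{rclrcl}
w_k &=& \|a_k\|^2 + \|b_k\|^2, &
w_k C_k &=& \|a_k\|^2 - \|b_k\|^2, \\*[1mm]
w_k (D_k + i S_k) &=& 2 \langle a_k, b_k \rangle, \quad &
w_k X_k &=& 2 \langle a_k, \Omega b_k \rangle .
\end{array}
\ee
The $w_k$ are the fractions of the $CP$-averaged rate, and $S_k$ and $C_k$ are
the asymmetries integrated over the block.
The $D_k$ are not measured.
One has $C = \sum_k w_k C_k$ and $X = \sum_k w_k X_k$.
Let $h_k(\psi)$ be the maximum of $\re (e^{i\psi} X_k)$ over all $a_k$ and $b_k$
which reproduce the data on block $k$.
Equations~(\ref{hyp}) and~(\ref{TP}) then give
\be
\sum_k w_k\, h_k(2\beta + \gamma) \ge \cos\gamma + L |C| \sin\gamma .
\label{criterion}
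\ee
Conversely, suppose that $\gamma$ satisfies eq.~(\ref{criterion}).
Choose the maximizing amplitudes in each block, and define $T$ and $P$ by
eqs.~(\ref{inverse}).
They reproduce the data and, by eq.~(\ref{TP}), they satisfy eq.~(\ref{hyp}).
Thus, \emph{$\gamma$ is allowed if and only if eq.~(\ref{criterion}) holds}.

It remains to compute $h_k$.
I consider four types of block and omit the index $k$.

\paragraph{(i) Definite $CP$ parity $\eta$, with $S$ and $C$ known.}
Here $X = \eta (D + iS)$.
The Schwarz inequality gives $|D| \le d = \sqrt{1 - S^2 - C^2}$, and both
$D = d$ and $D = -d$ are attained with $b$ parallel to $a$. Therefore
\be
h = d \left| \cos\psi \right| - \eta S \sin\psi .
\ee

\paragraph{(ii) Any $CP$ content, with only $C$ known.}
The Schwarz inequality gives $|X| \le \sqrt{1 - C^2}$.
Taking $\Omega b$ to be a positive multiple of $e^{-i\psi} a$, one sees that
\be
h = \sqrt{1 - C^2} .
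\ee
If only the rate is known, one may use $h = 1$ and $L = 0$.

\paragraph{(iii) A $CP$-odd fraction $f$, with the total $S$ and $C$ known.}
Let $s$ and $c$ be the contributions of the $CP$-odd part to $S$ and $C$.
Then $\im X = S - 2s$.
Applying case (i) to the two $CP$ sectors,
\ba
h &=& \max_{s,c} \Big\{ \Big[ \sqrt{(1-f)^2 - (S-s)^2 - (C-c)^2}
+ \sqrt{f^2 - s^2 - c^2}\, \Big] \left| \cos\psi \right| \no
& & \qquad\quad - (S - 2s) \sin\psi \Big\},
\ea
where both square roots must be real.
The square bracket, $S$, and $C$ are the components of a sum of two
three-vectors of lengths $1-f$ and $f$.
The bracket is therefore at most $d$ and, since $|s| \le f$,
\be
h \le d \left| \cos\psi \right| - S \sin\psi + 2f .
\label{odd}
\ee

\paragraph{(iv) Two disjoint regions exchanged by $CP$.}
Examples are $\rho^+\pi^-$ and $\rho^-\pi^+$, or two mirror bins of a Dalitz
plot.
Let the regions have fractions $n$ and $n' = 1 - n$ of the rate of the block,
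and asymmetries $(S, C)$ and $(S', C')$.
Identify their spaces through $\Omega$, call their amplitudes $(a_1, b_1)$ and
$(a_2, b_2)$, and scale $w$ to~1. Then
\be
\re\! \left( e^{i\psi} X \right) = 2\, \re \mathrm{Tr} \left( M^\dagger N \right),
\quad M = (a_1,\ b_1), \quad N = (e^{i\psi} b_2,\ e^{-i\psi} a_2),
\ee
where $M$ and $N$ have two columns.
The data do not change under $N \to VN$, with $V$ unitary.
The maximum over $V$ is $2(\sigma_1 + \sigma_2)$, where $\sigma_{1,2}$ are the
singular values of $N M^\dagger$.
With $G = M^\dagger M$ and $G' = N^\dagger N$, they satisfy
$\sigma_1^2 + \sigma_2^2 = \mathrm{Tr}\,(G G')$ and
$\sigma_1^2 \sigma_2^2 = \det G \det G'$.
(This is Uhlmann's fidelity for $2 \times 2$ matrices \cite{uhlmann}.)
The Gram matrices are
\ba
G &=& \frac{n}{2}
\begin{pmatrix} 1 + C & D + iS \\ D - iS & 1 - C \end{pmatrix}, \no
G' &=& \frac{n'}{2}
\begin{pmatrix} 1 - C' & e^{-2i\psi} (D' - iS') \\
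e^{2i\psi} (D' + iS') & 1 + C' \end{pmatrix}.
\ea
It follows that
\be
h^2 = 2 n n' \max_{D, D'} \left\{ 1 - C C'
+ \re\! \left[ e^{2i\psi} (D + iS)(D' + iS') \right] + \Delta \Delta' \right\},
\ee
where $h \ge 0$, $\Delta = \sqrt{d^2 - D^2}$, and
$\Delta' = \sqrt{d'^2 - D'^2}$.
The maximum is taken over $|D| \le d$ and $|D'| \le d'$.
If each region is a single state, it is taken over $D = \pm d$ and
$D' = \pm d'$ only.

\medskip

For blocks of types (i) and (ii), eq.~(\ref{criterion}) can be solved in closed
form. Define
\be
\hat d = \sum_{\rm (i)} w_k d_k, \qquad
\hat S = \sum_{\rm (i)} w_k \eta_k S_k, \qquad
U = \sum_{\rm (ii)} w_k \sqrt{1 - C_k^2},
\ee
and
\ba
F_\pm &=& 1 \mp \hat d \cos 2\beta + \hat S \sin 2\beta, \\
I_\pm &=& \pm \hat d \sin 2\beta + \hat S \cos 2\beta, \\
R_\pm e^{i\xi_\pm} &=& - I_\pm - L |C| + i F_\pm,
\ea
with $R_\pm \ge 0$ and $0 \le \xi_\pm \le \pi$.
Equation~(\ref{criterion}) states that, for at least one of the two signs,
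\be
F_\pm \cos\gamma + \left( I_\pm + L|C| \right) \sin\gamma
= R_\pm \sin \left( \xi_\pm - \gamma \right) \le U .
\label{sine}
\ee
Now, $F_\pm \ge 1 - \sum_{\rm (i)} w_k \ge U$.
Equality requires that all the $C_k$ vanish and that
$\eta_k S_k = - \sin 2\beta$ in every block of type (i).
This is the singular point of ref.~\cite{lavoura}, at which every $\gamma$ is
allowed.
Otherwise $F_\pm > U$, and the angle $u_\pm = \arcsin (U / R_\pm)$ satisfies
$u_\pm < \xi_\pm < \pi - u_\pm$.
Then $-\pi < \xi_\pm - \gamma < \pi - u_\pm$, and in that interval
eq.~(\ref{sine}) is equivalent to $\xi_\pm - \gamma \le u_\pm$.
The optimal bound is therefore
\be
\boxed{\;
\gamma \ge \min_\pm \left( \xi_\pm - \arcsin \frac{U}{R_\pm} \right).
\;}
\label{main}
\ee

For a single $CP$-even block, eq.~(\ref{main}) is eq.~(\ref{old}).
Lavoura's formula thus holds unchanged for the integrated asymmetries of any
$CP$-even multi-body sample, however $z$ varies over phase space.
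For several blocks, the unknown signs of the $D_k$ reduce to one overall sign,
and one block away from the singular point suffices for a positive bound.

By eq.~(\ref{odd}), a block of type (iii) may be counted as one of type (i),
with $\eta_k = +1$, if $2 w_k f_k$ is added to $U$.
An upper limit on $f_k$ is enough.
Equation~(\ref{main}) then remains valid provided $F_\pm > U$, although it need
not be optimal.

An upper limit on $|\arg z|$ has a second natural extension to vectors.
Let $\Theta$ be the angle between $T$ and $P$, defined by
$\re \langle T, P \rangle = \|T\| \|P\| \cos\Theta$; for one state,
$\Theta = |\arg z|$.
By eqs.~(\ref{TP}) and~(\ref{gram}), the assumption $\cot\Theta \ge L$, which is
stronger than eq.~(\ref{hyp}), reads
\be
\re\! \left( e^{i\psi} X \right) - L \sin\gamma\, \sqrt{1 - |X|^2}
\ge \cos\gamma .
\ee
If all the blocks are of type (i), then $X = D + i \hat S$ with
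$|D| \le \hat d$.
The left-hand side is convex in $D$, so it is largest at one of the end points,
and both are attained.
The optimal bound is then
\be
\cot\gamma \le \max_\pm\,
\frac{- I_\pm - L \sqrt{1 - \hat d^2 - \hat S^2}}{F_\pm} .
\label{angle}
\ee
Differences between the $S_k$ now act in the same way as direct $CP$ violation,
and the bound may exceed all the single-channel ones.
Take, for instance, two equally frequent $CP$-even states with $C_k = 0$ and
$S_k = \mp 0.6$.
For any $L$, eq.~(\ref{old}) gives $49^\circ$ and $86^\circ$, and
eq.~(\ref{main}) gives $70^\circ$.
Equation~(\ref{angle}) with $L = 1$ gives $91^\circ$.

\section{Allowing for rescattering}

Consider now a set of at least two states, all with the same $CP$ parity.
Suppose that eq.~(\ref{cone}) holds, state by state, for some bare amplitudes
$T_0$ and $P_0$, and that the physical amplitudes are
\be
T = W T_0, \qquad P = W P_0,
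\ee
where the rescattering matrix $W$ is unknown.

First let $W$ be unitary, as in the usual description by the square root of the
strong $S$ matrix \cite{suzuki}.
Then $\langle T, P \rangle = \langle T_0, P_0 \rangle$, so that eq.~(\ref{hyp})
holds, and so do the bounds which follow from it.

Nothing more than eq.~(\ref{hyp}) can be inferred.
Indeed, let $T$ and $P$ satisfy it, and write $t = \|T\|$, $p = \|P\|$, and
$g = \langle T, P \rangle$.
If $g = 0$, take $T_0 = (t, 0)$ and $P_0 = (0, p)$. If $g \ne 0$, take
\be
T_0 = t \left( \cos\theta,\ \sin\theta \right), \qquad
P_0 = \frac{g}{2t} \left( \frac{1}{\cos\theta},\ \frac{1}{\sin\theta} \right),
\qquad \sin 2\theta = \frac{|g|}{tp} .
\label{bare}
\ee
All other components are set to zero.
Each of the two states has bare interference $g/2$, which lies in the
sector~(\ref{cone}).
The pairs $(T_0, P_0)$ and $(T, P)$ have the same Gram matrix, hence they are
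related by a unitary $W$.
(This is a special case of the fact that a matrix is unitarily equivalent to
one with constant diagonal \cite{horn}.)

Equation~(\ref{main}) is thus \emph{the optimal bound in the presence of an
arbitrary unitary rescattering within the set}.
Equation~(\ref{old}), applied to one channel of the set, is no longer valid.
In the example above there are amplitudes with $\gamma = 71^\circ$ which satisfy
the BS condition in both channels before rescattering, whereas eq.~(\ref{old})
would demand $\gamma \ge 86^\circ$.

If flux is lost to states outside the set, $W$ is not unitary.
An overall factor in $W$ is irrelevant, so I assume only that the ratio of its
largest to its smallest singular value is at most $\kappa$.
For $T \ne 0$, define the mean and the spread of the penguin pollution by
\be
\bar z = \frac{\langle T, P \rangle}{\|T\|^2}, \qquad
\sigma = \frac{\| P - \bar z T \|}{\|T\|},
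\ee
and let $\bar z_0$ be the mean for the bare amplitudes.
The matrix $H = (W W^\dagger)^{-1}$ may be scaled so that
$\| H - 1 \| \le \epsilon$, with $\epsilon = (\kappa^2 - 1)/(\kappa^2 + 1)$.
Write $T = t e$ and $P = t (\bar z e + \sigma e')$, with $e$ and $e'$
orthonormal. Then
\be
\bar z_0 = \frac{\langle T, H P \rangle}{\langle T, H T \rangle}
= \bar z + \sigma\, \frac{\nu}{\mu}, \qquad
\mu = \langle e, H e \rangle, \quad \nu = \langle e, H e' \rangle .
\ee
From $\| (H - 1) e \| \le \epsilon$ one gets
\be
|\nu|^2 \le \epsilon^2 - (\mu - 1)^2
= \frac{\epsilon^2 \mu^2 - (\mu - 1 + \epsilon^2)^2}{1 - \epsilon^2} .
\ee
Hence,
\be
\left| \bar z_0 - \bar z \right| \le \ell \sigma, \qquad
\ell \equiv \frac{\epsilon}{\sqrt{1 - \epsilon^2}}
= \frac{\kappa^2 - 1}{2\kappa},
\label{disc}
\ee
which is a form of the Kantorovich--Wielandt inequality \cite{horn}.

Every point of the disc~(\ref{disc}) is attained.
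To see this, take $0 \le \delta \le \epsilon$ and, in the plane of $e$ and $e'$,
\be
H = \begin{pmatrix} 1 - \delta^2 & \nu \\ \nu^\ast & 1 + \delta^2 \end{pmatrix},
\qquad |\nu| = \delta \sqrt{1 - \delta^2},
\ee
with $H = 1$ on the orthogonal complement.
The eigenvalues in that plane are $1 \pm \delta$, while $\nu / \mu$ has modulus
$\delta / \sqrt{1 - \delta^2}$ and arbitrary phase.
The matrix $W$ is $H^{-1/2}$ times a unitary factor, and that factor may be
chosen as in eq.~(\ref{bare}).
Therefore, eq.~(\ref{cone}) can hold for the bare amplitudes \emph{if and only if
$\bar z$ lies within a distance $\ell \sigma$ of the sector~(\ref{cone})}.

Equations~(\ref{TT})--(\ref{gram}) express $\bar z$ and $\sigma$ through
$\gamma$, $C$, and $X$.
For the BS condition, $L = 0$, the criterion is $\re \bar z + \ell\sigma \ge 0$,
or
\be
\re\! \left( e^{i\psi} X \right)
+ \ell \sin\gamma\, \sqrt{1 - C^2 - |X|^2} \ge \cos\gamma .
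\ee
Let the set be $CP$-even, and let its total $S$ and $C$ be the data.
Then $X = D + iS$, where $D$ takes every value in $[-d, d]$.
Maximizing over $D$,
\be
d\, \sqrt{\cos^2\psi + \ell^2 \sin^2\gamma} \ge \cos\gamma + S \sin\psi .
\label{root}
\ee
To solve this, I define
\be
\begin{array}{rclrcl}
y &=& \cot\gamma \cos 2\beta - \sin 2\beta, \quad & r &=& d \cos 2\beta, \\*[1mm]
m &=& 1 + S \sin 2\beta, & j &=& S + \sin 2\beta .
\end{array}
\ee
Multiplied by $\cos 2\beta / \sin\gamma$, eq.~(\ref{root}) becomes
$m y + j - r \sqrt{y^2 + \ell^2} \le 0$.
Away from the singular point, $m^2 - r^2 = j^2 + C^2 \cos^2 2\beta$ is positive,
so the left-hand side increases with $y$.
Its zero is the larger root of $(my + j)^2 = r^2 (y^2 + \ell^2)$.
The optimal bound is then
\be
\boxed{\;
\cot\gamma \le \tan 2\beta
+ \frac{r \sqrt{j^2 + \ell^2 \left( m^2 - r^2 \right)} - m j}
{\left( m^2 - r^2 \right) \cos 2\beta} .
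\;}
\label{absorb}
\ee
For $\kappa = 1$ this reduces to eq.~(\ref{old}) with $L = 0$.
When $j \ne 0$, the correction is only of second order in $\kappa - 1$.

\section{Application to the present data}

I fix $\beta = 22.6^\circ$ and use the following inputs.
The branching ratios are rounded from ref.~\cite{pdg}, and the $\rho\rho$
entries refer to longitudinal polarization.
\begin{center}
\begin{tabular}{lccc}
\hline
channel & $10^6\, \mathcal{B}$ & $S$ & $C$ \\
\hline
$\pi^+\pi^-$ & 5.4 & $-0.666 \pm 0.029$ & $-0.311 \pm 0.030$ \\
$\pi^0\pi^0$ & 1.55 & $0.61^{+0.76}_{-0.80}$ & $0.05 \pm 0.29$ \\
$\rho^+\rho^-$ & 27.4 & $-0.17 \pm 0.11$ & $-0.01 \pm 0.07$ \\
$\rho^0\rho^0$ & 0.7 & not used & not used \\
\hline
\end{tabular}
\end{center}
The $\pi^+\pi^-$ asymmetries are the averages quoted in ref.~\cite{pi0}, and the
$\pi^0\pi^0$ ones are the new Belle~II results of the same paper.
For $\rho^+\rho^-$ I have taken the weighted mean of the values in
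refs.~\cite{pdg} and~\cite{rho}.
For the $CP$-odd fraction in $\rho^+\rho^-$ I consider both $f = 0$ and
$f \le 0.04$.
The latter is the estimate $(\Gamma_\rho / m_\rho)^2$ of ref.~\cite{falk}, and is
an additional assumption.

Substituting the central values in eq.~(\ref{main}), with $L = 0$, one obtains
the bounds below.
In every line $F_\pm > U$, and the minimum comes from the lower sign.
\begin{center}
\begin{tabular}{lcccc}
\hline
set & $\hat d$ & $\hat S$ & $U$ & $\gamma \ge$ \\
\hline
$\pi^+\pi^-$ & 0.678 & $-0.666$ & 0 & $46.6^\circ$ \\
$\pi^+\pi^-$ and $\pi^0\pi^0$ & 0.703 & $-0.381$ & 0 & $57.9^\circ$ \\
$\rho^+\rho^-$, $f = 0$ & 0.985 & $-0.170$ & 0 & $62.5^\circ$ \\
$\rho^+\rho^-$, $f \le 0.04$ & 0.985 & $-0.170$ & 0.080 & $59.9^\circ$ \\
all four, $f = 0$ & 0.910 & $-0.209$ & 0.020 & $61.4^\circ$ \\
all four, $f \le 0.04$ & 0.910 & $-0.209$ & 0.083 & $59.2^\circ$ \\
\hline
\end{tabular}
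\end{center}
These numbers are not confidence limits.
In the last two lines, linear propagation of the errors gives about
$\pm 3^\circ$, mostly from the $S$ of $\rho^+\rho^-$ and of $\pi^0\pi^0$.

The first line is the bound of refs.~\cite{botella,lavoura} with today's data.
The second line is $11^\circ$ higher.
It falls to $50.7^\circ$ if the $S$ of $\pi^0\pi^0$ is lowered by one standard
deviation.
With $L = 1$, the first two lines become $57.5^\circ$ and $66.3^\circ$.
Neither of the assumptions behind these two lines implies the other.
The second one, however, is unaffected by the elastic $\pi\pi$ phase shifts,
whose difference $\delta_0 - \delta_2$ does enter the $z$ of $\pi^+\pi^-$.

The third line was previously justified only by treating $\rho^+\rho^-$ as a
single state; it now holds for any dependence of $z$ on the two $\rho$ masses.
The last line allows, in addition, for a $CP$-odd component and for any unitary
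$CP$-conserving mixing of the four channels.
All this costs about $3^\circ$.

To illustrate absorption, I merge $\pi^+\pi^-$, $\pi^0\pi^0$, and $\rho^+\rho^-$
(with $f = 0$) into one block, which has $S = -0.213$ and $C = -0.055$.
Equation~(\ref{absorb}) gives $\gamma \ge 61.3^\circ$ for $\kappa = 1$,
$\gamma \ge 54.6^\circ$ for $\kappa = 1.5$, and $\gamma \ge 43.9^\circ$ for
$\kappa = 2$.

All these bounds are compatible with the direct determination
$\gamma = (66.4^{+2.8}_{-3.0})^\circ$ \cite{hflav}.
They do not replace it; they test it, in decays with penguin contributions,
without recourse to isospin or $SU(3)$.

\section{Conclusions}

I have extended the bounds of Buchalla and Safir, Botella and Silva, and Lavoura
from one $CP$ eigenstate to any $CP$-invariant set of final states.
I have given a necessary and sufficient condition on $\gamma$ which covers
multi-body states, $CP$ mixtures, pairs of conjugate states, and channels with
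unmeasured $S$.
It needs only one inequality, on the summed tree--penguin interference.
For states of one $CP$ parity, I have proved that this inequality is exactly
what survives of the original assumption after an unknown unitary rescattering,
and I have found the optimal bound for absorptive rescattering too.

Some hadronic assumption remains unavoidable, as eqs.~(\ref{inverse}) show.
Rescattering into the set from states outside it is not controlled by the
argument, and must be regarded as part of the bare amplitudes.
If one is prepared to assume eq.~(\ref{cone}) for each physical state, the best
single-channel bound is at least as strong as eq.~(\ref{main}).
Without that assumption the single-channel bounds are not valid, while the
central values of the $\pi\pi$ and $\rho\rho$ data still give
$\gamma \ge 59^\circ$, with an experimental uncertainty of about $3^\circ$.

\end{document}
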